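\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Link}{\mathcal{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pc}[1]{{#1}^{\wedge}_p}
\newcommand{\St}{\Sigma^{\infty}_{+}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Retractive transfers and averaging operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ragnarsson's theorem that a retractive
transfer triple $(f,t,X)$ over an elementary abelian $p$-group $V$
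induces a $p$-local finite group with classifying space $X$.

The idempotent $f^*t^*$ on $H^*(BV;\Fp)$ is a linear combination of
endomorphisms of $V$. Comparing coefficients in the Frobenius
reciprocity relation shows that it is the average over a group $W$ of
order prime to $p$. The Schur--Zassenhaus theorem and elementary
obstruction theory then extend $f$ to $B(W\ltimes V)$. The proof needs
neither the Adams--Wilkerson theory of rings of invariants nor a
determination of the space of maps from $BV$ to $X$.
\end{abstract}

\maketitle

\section*{Introduction}

Introduced by Broto--Levi--Oliver \cite{BLO}, $p$-local finite groups
are algebraic objects whose classifying spaces behave like the
$p$-completed classifying spaces of finite groups. Haynes Miller asked
whether these spaces can be recognized by a transfer. The proposed
data, called a \emph{retractive transfer triple}, consist of a
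suitable map $f\colon BS\to X$, with $S$ a finite $p$-group, and a
stable section $t$ of $f$ that satisfies Frobenius reciprocity.
Ragnarsson \cite[Theorem 2.4]{Rag} gave a positive answer when $S$ is
an elementary abelian group $V$. In that case $X$ is equivalent to
$\pc{B(W\ltimes V)}$ for a group $W\leq\Aut(V)$ of order prime to $p$.
In this paper we give a simpler proof of that result, stated in full
as Theorem \ref{thm:main}. We do not treat other groups $S$, or the
converse theorem of \cite[Section 5]{Rag}.

The proof in \cite{Rag} has two halves. The first identifies $H^*X$ as
a ring of invariants. It passes to an evenly graded subalgebra, checks
finiteness and integral closure there, and applies a refinement of a
theorem of Goerss--Smith--Zarati \cite{GSZ}, which rests on the Galois
theory of Adams--Wilkerson \cite{AW}. (A route through \cite{HLS},
suggested by Kuhn, is also mentioned in \cite{Rag}.) The second half
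follows Dwyer--Miller--Wilkerson \cite{DMW}. It determines a component
of $\Map(BV,X)$ using the $T$-functor and Lannes's comparison theorem,
and then takes a Borel construction over a monoid of self-equivalences.

We replace both halves. In Section \ref{sec:coh} we compute the
transfer itself by a comparison of coefficients, and obtain
\[
 f^*t^*=\frac{1}{|W|}\sum_{w\in W}w^*.
\]
The order of $W$, the ring $H^*X$ and the fusion system are all read
off from this formula. In Section \ref{sec:htpy} we extend $f$ over
$B(W\ltimes V)$. The obstructions vanish because $|W|$ is prime to
$p$, so no mapping space has to be identified. Beyond standard
material, the argument quotes two general theorems about $BV$, due to
Adams--Gunawardena--Miller and to Lannes. They are stated in Section
\ref{sub:inputs}. Neither concerns transfers or rings of invariants,
and both are part of the theory from \cite{Lan} on which the original
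proof already depends.

The closest earlier work is that of Ragnarsson--Stancu \cite{RS}. For
general $S$ they use the Segal conjecture to place $t\circ\St f$ in
the completed double Burnside ring, where they show that Frobenius
reciprocity characterizes the idempotents of saturated fusion systems.
Under additional hypotheses they go on to identify $X$. The idea of
expanding the idempotent in a basis and reading reciprocity there is
theirs. We apply it in the algebra $\Fp[\End(V)]$, where it takes only
a few lines. The use of this algebra to study stable summands of $BV$
is familiar from Harris--Kuhn \cite{HK}. The method of Section
\ref{sec:htpy} is an elementary case of obstruction theory for maps
out of homotopy colimits, for which see Wojtkowiak \cite{Wo1,Wo2}, and
we claim no novelty for it. The acknowledgements of \cite{Rag} record
that an obstruction-theoretic argument was first intended there.

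\section{A short review of known results}

In this section we fix notation and state the results that we quote.
Throughout, $p$ is a fixed prime, and $H^*$ is unreduced cohomology
with coefficients in $\Fp$. For a finite group $V$ we abbreviate
$H^*(BV)$ to $H^*V$, and for a homomorphism $\varphi$ we abbreviate
$(B\varphi)^*$ to $\varphi^*$. Homotopies are free unless we say
otherwise.

\subsection{Fusion systems and linking systems}\label{sub:plfg}

We use the terminology of \cite{BLO}. A $p$-local finite group
$(S,\F,\Link)$ consists of a saturated fusion system $\F$ over a
finite $p$-group $S$ and an associated centric linking system $\Link$.
Its classifying space $\pc{|\Link|}$ receives a natural map $\theta$
from $BS$. If $S$ is a Sylow subgroup of a finite group $G$, then
conjugation in $G$ defines a saturated fusion system $\F_S(G)$
\cite[Proposition 1.3]{BLO}.

A map $f\colon BS\to X$ also defines a fusion system, written
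$\F_{S,f}(X)$. Its morphisms $P\to Q$ are the injective homomorphisms
$\varphi$ with $f|_{BQ}\circ B\varphi\simeq f|_{BP}$. There is a
companion category $\Link^c_{S,f}(X)$, which depends only on the
homotopy type of $X$ under $BS$. For a $p$-local finite group,
$\Link^c_{S,\theta}(\pc{|\Link|})$ is a centric linking system
isomorphic to $\Link$ \cite[Section 7]{BLO}.

We need only the following well-known example.

\begin{lemma}\label{lem:linking}
Let $V$ be a finite abelian $p$-group, let $W\leq\Aut(V)$ have order
prime to $p$, and put $G=W\ltimes V$. Up to isomorphism, the only
centric linking system associated to $\F_V(G)$ is the group $G$,
viewed as a category with one object.
\end{lemma}

\begin{proof}
The only centric subgroup is $V$. A centric linking system is
therefore a monoid $\Gamma$ with homomorphisms
$V\xrightarrow{\delta}\Gamma\xrightarrow{\pi}W$ such that $\pi$ is
onto, the fibres of $\pi$ are free $\delta(V)$-orbits, and
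$\gamma\,\delta(v)=\delta(\pi(\gamma)(v))\,\gamma$ for all
$\gamma\in\Gamma$ and $v\in V$. The group $G$ is an example. In any
example each element has a power in $\pi^{-1}(1)=\delta(V)$, so
$\Gamma$ is a group. By the Schur--Zassenhaus theorem $\pi$ splits,
and a splitting gives an isomorphism $G\cong\Gamma$ compatible with
$\delta$ and $\pi$.
\end{proof}

\subsection{Elementary abelian groups}\label{sub:inputs}

Let $U$ and $V$ be finite elementary abelian $p$-groups.

\begin{theorem}[Adams--Gunawardena--Miller \cite{AGM}]\label{thm:AGM}
The maps $\varphi^*$, for $\varphi\in\Hom(U,V)$, form an $\Fp$-basis
of the space of degree-preserving linear maps $H^*V\to H^*U$ that
commute with the Steenrod operations.
\end{theorem}

\begin{theorem}[{Lannes \cite[Th\'eor\`eme 3.1.1]{Lan}}]\label{thm:Lannes}
Let $X$ be a connected $p$-complete space such that $H^*X$ is finite
dimensional in each degree. Two maps $BU\to X$ that induce the same
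map in cohomology are homotopic.
\end{theorem}

\section{Retractive transfer triples and the main theorem}

In this section we state the theorem and reduce it to the results of
the next two sections. The definition is that of \cite{Rag}.

\begin{definition}
Let $S$ be a finite $p$-group. We call $(f,t,X)$ a \emph{retractive
transfer triple over $S$} if the following conditions hold.
\begin{itemize}
\item[(a)] The space $X$ is connected, $p$-complete and nilpotent, and
$\pi_1X$ is finite.
\item[(b)] The map $f\colon BS\to X$ makes $H^*S$ a finitely generated
$H^*X$-module.
\item[(c)] The stable map $t\colon\St X\to\St BS$ satisfies
$\St f\circ t\simeq\mathrm{id}$ and the Frobenius reciprocity relation
\[
 (1\wedge t)\circ\Delta_X\simeq(\St f\wedge1)\circ\Delta_{BS}\circ t,
\]
where $\Delta$ denotes the diagonal.
\end{itemize}
\end{definition}

By (c), the map $t^*\colon H^*S\to H^*X$ commutes with the Steenrod
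operations, and
\begin{equation}\label{eq:transfer}
 t^*f^*=\mathrm{id},\qquad t^*\bigl(f^*(a)\,y\bigr)=a\,t^*(y)
 \qquad(a\in H^*X,\ y\in H^*S).
\end{equation}
In particular $f^*$ is injective and $t^*$ is surjective. Thus $H^*X$
is finite dimensional in each degree, and Theorem \ref{thm:Lannes}
applies to $X$.

\begin{theorem}[{Ragnarsson \cite[Theorem 2.4]{Rag}}]\label{thm:main}
Suppose that $V$ is a finite elementary abelian $p$-group and that
$(f,t,X)$ is a retractive transfer triple over $V$. Set
\[
 W=\{w\in\Aut(V)\mid f\circ Bw\simeq f\},\qquad G=W\ltimes V,
\]
and write $i\colon V\to G$ for the inclusion.
\begin{itemize}
\item[(i)] The prime $p$ does not divide $|W|$.
\item[(ii)] We have $\F_{V,f}(X)=\F_V(G)$, and this fusion system is
saturated.
\item[(iii)] Up to isomorphism, exactly one centric linking system is
associated to $\F_{V,f}(X)$. Its classifying space is $\pc{BG}$.
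\item[(iv)] There is a homotopy equivalence $\pc{BG}\to X$ for which
the triangle
\[
 \xymatrix{
  & BV \ar[dl]_{Bi} \ar[dr]^{f} & \\
  \pc{BG} \ar[rr]^{\simeq} && X
 }
\]
commutes up to pointed homotopy.
\end{itemize}
Consequently $(V,\F_{V,f}(X),\Link^c_{V,f}(X))$ is a $p$-local finite
group whose classifying space is equivalent to $X$.
\end{theorem}

\begin{proof}
Part (i) is contained in Proposition \ref{prop:average}. The equality
in (ii) is Corollary \ref{cor:fusion}, and saturation holds because
$V$ is a Sylow subgroup of $G$ by (i). Part (iii) is then Lemma
\ref{lem:linking}.

For (iv), Proposition \ref{prop:extend} provides a map
$h\colon BG\to X$ with $h\circ Bi=f$. This map is pointed when $X$ is
based at $f(*)$. By Proposition \ref{prop:average}, $f^*$ is an
isomorphism onto $(H^*V)^W$. So is $i^*$, since $V$ is normal in $G$
of index prime to $p$. Hence $h^*$ is an isomorphism, and
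$\pc{h}\colon\pc{BG}\to\pc{X}$ is an equivalence \cite[I.5.5]{BK}.
Composing $\pc h$ with a pointed homotopy inverse of the equivalence
$X\to\pc X$ gives (iv).

The last assertion follows from (ii)--(iv) and the properties of
$\Link^c_{S,f}$ recalled in Section \ref{sub:plfg}.
\end{proof}

From now on $(f,t,X)$, $V$, $W$ and $G$ are as in the theorem.

\section{The cohomology of a retractive transfer triple}\label{sec:coh}

In this section we compute the endomorphism $e=f^*t^*$ of $H^*V$. By
\eqref{eq:transfer} we have $e(1)=1$ and
\begin{equation}\label{eq:frob}
 e\bigl(e(x)\,y\bigr)=e(x)\,e(y)\qquad(x,y\in H^*V).
\end{equation}
Since $t^*$ is surjective, Theorem \ref{thm:Lannes} shows that for a
subgroup $P\leq V$ and homomorphisms $\varphi,\psi\colon P\to V$,
\begin{equation}\label{eq:detect}
 \varphi^*e=\psi^*e\iff\varphi^*f^*=\psi^*f^*
 \iff f\circ B\varphi\simeq f\circ B\psi.
\end{equation}
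By Theorem \ref{thm:AGM} we can write
\[
 e=\sum_{\varphi\in\End(V)}c_\varphi\,\varphi^*,
 \qquad c_\varphi\in\Fp.
\]

\begin{lemma}\label{lem:support}
If $c_\varphi\neq0$, then $\varphi\in W$.
\end{lemma}

\begin{proof}
Substituting the expansion of $e$ in \eqref{eq:frob} gives
\[
 \sum_\varphi c_\varphi\,(\varphi^*e-e)(x)\cdot\varphi^*(y)=0.
\]
Write $\varphi^*e-e=\sum_\psi d_{\varphi,\psi}\,\psi^*$ with
$d_{\varphi,\psi}\in\Fp$. The product $\psi^*(x)\,\varphi^*(y)$ is the
pullback of the cross product $x\times y$ along
$(\psi,\varphi)\colon V\to V\times V$. Cross products span
$H^*(V\times V)$, so
\[
 \sum_{\varphi,\psi}c_\varphi\,d_{\varphi,\psi}\,(\psi,\varphi)^*=0.
\]
The maps $(\psi,\varphi)^*$ are linearly independent by Theorem
\ref{thm:AGM}, so every $c_\varphi d_{\varphi,\psi}$ is zero. Thus
$c_\varphi\neq0$ implies $\varphi^*e=e$, and hence
$f\circ B\varphi\simeq f$ by \eqref{eq:detect}.

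It remains to see that such a $\varphi$ is injective. Let
$j\colon K\to V$ be the inclusion of its kernel. Then
$j^*f^*=(\varphi j)^*f^*$ vanishes in positive degrees. As $j^*$ is
onto and $H^*V$ is finitely generated over $H^*X$, it follows that
$H^*K$ is finitely generated over $H^0X=\Fp$. This forces $K$ to be
trivial.
\end{proof}

\begin{proposition}\label{prop:average}
The order of $W$ is prime to $p$, and
\[
 e=\frac1{|W|}\sum_{w\in W}w^*.
\]
In particular $f^*$ maps $H^*X$ isomorphically onto $(H^*V)^W$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, $e=\sum_{w\in W}c_w\,w^*$. For $u\in W$ we
have
\[
 e=u^*e=\sum_{w\in W}c_w\,(wu)^*,
\]
and comparing coefficients of $u^*$ gives $c_u=c_{\mathrm{id}}$.
Therefore $1=e(1)=|W|\,c_{\mathrm{id}}$ in $\Fp$, which proves the
first two claims. Finally, $f^*$ is injective and has the same image
as $e$, namely $(H^*V)^W$.
\end{proof}

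\begin{corollary}\label{cor:fusion}
The fusion systems $\F_{V,f}(X)$ and $\F_V(G)$ are equal.
\end{corollary}

\begin{proof}
The morphisms of $\F_V(G)$ are the restrictions of elements of $W$,
and these lie in $\F_{V,f}(X)$ by the definition of $W$. Conversely,
regard a morphism of $\F_{V,f}(X)$ as a homomorphism
$\varphi\colon P\to V$, and let $\iota\colon P\to V$ be the inclusion.
Then $\varphi^*e=\iota^*e$, that is,
\[
 \sum_{w\in W}(w\varphi)^*=\sum_{w\in W}(w\iota)^*.
\]
On the right, the coefficient of the basis element $\iota^*$ is the
order of the subgroup $\{w\in W\mid w\iota=\iota\}$, which is nonzero
in $\Fp$. Hence $\iota^*$ also occurs on the left, and
$\varphi=w^{-1}\iota$ for some $w\in W$.
\end{proof}

\section{The homotopy type of a retractive transfer triple}\label{sec:htpy}

In this section we extend $f$ over $BG$. We use a functorial CW model
for $BV$, so that $W$ acts on it, and we take $BG=EW\times_WBV$. The
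map $Bi$ is the inclusion of the fibre over a vertex of $BW$, and so
is a cofibration.

\begin{proposition}\label{prop:extend}
There is a map $h\colon BG\to X$ with $h\circ Bi=f$.
\end{proposition}

We first extend the composites of $f$ with the Postnikov sections
$q_n\colon X\to X_n$, and then pass to the limit. This takes two
standard lemmas.

\begin{lemma}\label{lem:finite}
For every $n$ and every finite group $\Gamma$, the space
$\Map(B\Gamma,X_n)$ has finitely many components, and the homotopy
groups of each component are finite $p$-groups.
\end{lemma}

\begin{proof}
Since $f$ has a stable section, $H_k(X;\Z)$ is a quotient of
$H_k(BV;\Z)$, and so is a finite $p$-group for $k\geq1$. For a
nilpotent space, finite generation and $p$-locality pass from the
reduced integral homology groups to the homotopy groups
\cite[Theorems 4.5.2 and 6.1.1]{MP}. Hence each $\pi_kX$ is a finite
$p$-group. As $X$ is nilpotent, $X_n$ is then built from a point by
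finitely many principal fibrations $Y'\to Y$ with fibres of the form
$K(\Fp,m)$.

For such a fibration, each nonempty fibre of
$\Map(B\Gamma,Y')\to\Map(B\Gamma,Y)$ is equivalent to
$\Map(B\Gamma,K(\Fp,m))$. For $k\geq0$, the latter space has
$\pi_k\cong H^{m-k}\Gamma$, a finite $p$-group. The lemma follows by
induction from the exact homotopy sequences.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $Z$ be a path-connected $W$-space whose homotopy groups are finite
$p$-groups. Then there is a $W$-map $EW\to Z$.
\end{lemma}

\begin{proof}
Such a map is the same as a section of the bundle $EW\times_WZ\to BW$.
Since $|W|$ is prime to $p$, the extension
\[
 1\to\pi_1Z\to\pi_1(EW\times_WZ)\to W\to1
\]
splits by the Schur--Zassenhaus theorem. A splitting is realized by a
section over the $2$-skeleton of $BW$. The remaining obstructions lie
in the groups $H^{k+1}(W;\pi_kZ)$ for $k\geq2$, with possibly twisted
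coefficients. These groups are annihilated both by $|W|$ and by a
power of $p$, so they vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
Let $A_n\subseteq[BG,X_n]$ be the set of homotopy classes whose
restriction to $BV$ is homotopic to $q_nf$. It is finite by Lemma
\ref{lem:finite}.

To see that $A_n$ is nonempty, let $W$ act on $\Map(BV,X_n)$ by
$w\cdot g=g\circ Bw^{-1}$. By the definition of $W$, this action
preserves the component $Z$ of $q_nf$. Lemmas \ref{lem:finite} and
\ref{lem:fixed} give a $W$-map $EW\to Z$. Its adjoint is a map
$EW\times_WBV\to X_n$ whose restriction to $BV$ lies in $Z$, and so it
represents an element of $A_n$.

An inverse sequence of nonempty finite sets has a nonempty limit, so
there is a compatible family of classes in the sets $A_n$. Taking the
maps $X_{n+1}\to X_n$ to be fibrations, we can choose strictly
compatible representatives. Since $X\to\varprojlim X_n$ is a weak
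equivalence, we obtain a map $h\colon BG\to X$ such that
\[
 q_n\circ h\circ Bi\simeq q_n\circ f\qquad\text{for all }n.
\]
The map $q_n$ induces an isomorphism in cohomology in degrees at most
$n$, so $(h\circ Bi)^*=f^*$. By Theorem \ref{thm:Lannes},
$h\circ Bi\simeq f$. Since $Bi$ is a cofibration, we can deform $h$ so
that $h\circ Bi=f$.
\end{proof}

\end{document}
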